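\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Flat tori with maximal $k$-th eigenvalue]{The flat tori with maximal $k$-th eigenvalue in dimensions up to eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k$ and every dimension $d\le 8$ we determine the flat $d$-dimensional torus of unit volume with the largest $k$-th Laplace eigenvalue. It is unique up to isometry, and its dual lattice arises from the densest root lattice by shortening one simple root. For $d=2$ this proves a conjecture of Kao, Lai and Osting. For $3\le d\le 8$ it shows that the tori found numerically by Kao, Osting and Turner are the global maximizers.
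\end{abstract}

\maketitle

\section{Introduction}

The search for metrics of given volume with the largest possible Laplace eigenvalues goes back to Hersch \cite{H70}, who showed that the round metric maximizes the first positive eigenvalue on the two-sphere. On the two-torus the equilateral flat metric plays this role, by Berger \cite{B73} among flat metrics and by Nadirashvili \cite{N96} among all metrics. Few such problems have been solved for all eigenvalues at once; the sphere \cite{KNPP21} is one example. Even when the spectrum is explicit, as for rectangles and cuboids, one is led to lattice point problems, and the known results mostly concern the limit of high eigenvalues \cite{AF13,GL17}.

Here we consider flat tori $T$ of dimension $d$. We write
\[
0=\lambda_0(T)<\lambda_1(T)=\lambda_2(T)\le\lambda_3(T)=\lambda_4(T)\le\dots
\]
for the eigenvalues of the Laplacian and ask for the maximum of
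\[
\Lambda_k(T):=\lambda_k(T)\vol(T)^{2/d}.
\]
For $k=1,2$ this is the lattice sphere packing problem. In dimensions $d=1,\dots,8$ it is solved by the root lattices $\mathsf R_d$ in the following table \cite{KZ77,B35}, where $\delta_d$ is the Gram determinant when the roots have length one, and $\delta_0:=1$.
\[
\begin{array}{c|cccccccc}
d&1&2&3&4&5&6&7&8\\ \hline
\mathsf R_d&\mathsf A_1&\mathsf A_2&\mathsf D_3&\mathsf D_4&\mathsf D_5&\mathsf E_6&\mathsf E_7&\mathsf E_8\\
\delta_d&1&3/4&1/2&1/4&1/8&3/64&1/64&1/256\\
c_d:=1-\delta_d/\delta_{d-1}&0&1/4&1/3&1/2&1/2&5/8&2/3&3/4
\end{array}
\]
For $d=2$ and arbitrary $k$, Kao, Lai and Osting \cite{KLO17} found a local maximizer and conjectured that it is the global one among flat tori; this is known for $k\le4$, see \cite{KOT23}. Lagac\'e \cite{L20} proved that maximizers exist for all $d$ and $k$, and that they degenerate as $k\to\infty$ if $2\le d\le10$. Kao, Osting and Turner \cite{KOT23} obtained candidates for all $k$ and $d\le8$ by numerical optimization and verified numerically that they are stationary. We are not aware of a proof of global optimality for any pair $d\ge3$, $k\ge3$.

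We solve the problem for all $k$ and all $d\le 8$. Order the simple roots of $\mathsf R_d$ so that the first $d-1$ of them generate $\mathsf R_{d-1}$. Their Gram matrix is half the Cartan matrix. Divide each entry lying in its last row or last column by $m^2$, and let $L_{d,m}$ be the lattice with the resulting Gram matrix. For $d=2$ and $d=3$ these matrices are
\[
\begin{pmatrix}1&-\frac1{2m^2}\\-\frac1{2m^2}&\frac1{m^2}\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&-\frac12&0\\-\frac12&1&-\frac1{2m^2}\\0&-\frac1{2m^2}&\frac1{m^2}\end{pmatrix}.
\]

\begin{theorem}\label{thm:intro}
Let $2\le d\le8$, $k\ge1$ and $m=\lceil k/2\rceil$. Every flat torus $T$ of dimension $d$ satisfies
\[
\Lambda_k(T)\le4\pi^2\left(\frac{m^4}{(m^2-1)\delta_{d-1}+\delta_d}\right)^{1/d}.
\]
Equality holds if and only if $T$ is homothetic to $\R^d/L_{d,m}^*$.
\end{theorem}

For $d=2$ the bound is $4\pi^2m^2(m^2-\frac14)^{-1/2}$, as conjectured in \cite{KLO17}, and in general the maximizers are the tori of \cite{KOT23}.

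The proof has two parts. If the frequencies below $\lambda_k$ lie on one line, we stretch the dual lattice until they disappear. This reduces the index to $k=1$, where we use a stability estimate for the densest lattice packings. If they do not lie on one line, an induction over $k$ and $d$ shows that the torus is not optimal. The only computer-assisted input is the known classification of perfect forms.

\section{Flat tori, lattices and perfect forms}

Let $L\subset\R^d$ be a lattice with covolume $V(L)$ and dual lattice $L^*$. The torus $T=\R^d/L^*$ has volume $1/V(L)$, and its eigenvalues are the numbers $4\pi^2|x|^2$, $x\in L$.

\begin{definition}
A vector $x\in L$ is {\em short} if $0<|x|<1$. We define $m(L)\in\N$ by requiring that $L$ has $2m(L)-2$ short vectors.
\end{definition}

If $L$ is scaled so that $\lambda_k(T)=4\pi^2$, then
\begin{equation}\label{eq:dict}
m(L)\le\lceil k/2\rceil\qquad\text{and}\qquad\Lambda_k(T)=4\pi^2V(L)^{-2/d}.
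\end{equation}

We call a quadratic form $F$ on $\R^r$, $r\le8$, {\em admissible} if $F\ge1$ on $\Z^r\setminus\{0\}$. Such a form is positive definite by Minkowski's convex body theorem. A {\em root form} is the Gram form of a basis of $\mathsf R_r$. It equals $1$ on its roots and takes integer values $\ge2$ on all other nonzero integer vectors. We refer to \cite[Chapter 4]{CS99} for root lattices, and we use the following classical results, see \cite{M03,S09}.

\begin{enumerate}
\item[(a)] An admissible form has determinant at least $\delta_r$, with equality only for root forms.
\item[(b)] (Minkowski) Each lattice $M\subset\R^r$ contains linearly independent vectors $x_1,\dots,x_r$ with $|x_1|\cdots|x_r|\le V(M)/\sqrt{\delta_r}$.
\item[(c)] (Voronoi) For positive definite $W$, the function $F\mapsto\tr(WF)$ attains its minimum over the admissible forms at a perfect form with minimum $1$.
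\item[(d)] Let $\Gamma_r\delta_r$ be the least determinant of a perfect form with minimum $1$ that is not a root form. Then $\Gamma_2=\Gamma_3=\infty$ and
\[
\Gamma_4=\tfrac54,\qquad\Gamma_5=\Gamma_6=\tfrac{81}{64},\qquad\Gamma_7=\tfrac{4096}{2187}>1.87,\qquad\Gamma_8>2.
\]
\end{enumerate}
The values in (d) are read off from the lists of perfect forms \cite{CS88,BM}, which are complete by \cite{KZ77,B57,J93,DSV07}. The bound on $\Gamma_8$ is needed only for $d=8$.

These facts imply that a form of small determinant is close to a root form in the following sense. We put $\Xi(x):=xe^{1/x-1}$.

\begin{proposition}\label{prop}
Let $2\le r\le8$ and let $F$ be admissible with $\Delta:=\det F/\delta_r<\Gamma_r$. Then there is a root form $P$ with the following properties.
\begin{enumerate}
\item[(i)] If $1/r<\xi\le1$ and $F(z)\le\xi P(z)$ for some $z\in\R^r\setminus\{0\}$, then
\[
\Delta\ge\xi\Big(\frac{r-1}{r-1/\xi}\Big)^{r-1}\ge\Xi(\xi).
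\]
\item[(ii)] Let $F(z)\le\nu$ for some $z\in\Z^r\setminus\{0\}$ that is not a root of $P$. Then $\Delta\ge\frac95$ if $(r,\nu)=(7,\frac65)$, $\Delta>1.86$ if $(r,\nu)=(7,\frac87)$, and $\Delta>2$ if $(r,\nu)=(8,\frac87)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ be the perfect form given by (c) for $W=F^{-1}$, and let $\xi_1\le\dots\le\xi_r$ be the eigenvalues of $F$ relative to $P$. Then $\sum1/\xi_i\le r$. The inequality of arithmetic and geometric means gives $\det P\le\det F$, so $P$ is a root form by (d), and $\Delta=\prod\xi_i$. The same inequality for $1/\xi_2,\dots,1/\xi_r$ gives (i) with $\xi_1$ in place of $\xi$. This proves (i), as its first bound decreases on $(1/r,1]$.

If $P(z)\ge3$ in (ii), then (i) with $\xi=2/5$ gives $\Delta>2.1$. So let $P(z)=2$ and $\xi:=\nu/2\ge\xi_1$. Put $(b,w)=(5,3)$ if $r=7$ and $(b,w)=(7,4)$ if $r=8$. The vector $z$ is a sum of two orthogonal roots in $b$ ways. The $b$ differences of these pairs, together with one more root if $r=7$, form a $P$-orthogonal basis of $z^\perp$. By the parallelogram law, $F/P\ge2-\xi$ on each difference. Hence
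\[
B:=\sum_{i\ge2}(\xi_i-1)\ge b(1-\xi),\qquad A:=\sum_{i\ge2}\Big(1-\frac1{\xi_i}\Big)\ge\frac1{\xi_1}-1.
\]
Let $\omega(x)=x+1/x-2$ and $a=\log\Xi(w)/\omega(w)\in(0,\frac13)$. The function $\log\Xi-a\omega$ vanishes at $1$ and $w$ and has derivative $(x-1)(1-a-ax)/x^2$, so it is nonnegative on $(0,w]$. Thus $\log\Xi(x)\ge a\min\{\omega(x),\omega(w)\}$ for all $x>0$, and summation yields
\[
\log\Delta\ge\log\xi_1+A+a\min\{B-A,\omega(w)\}.
\]
The right-hand side increases in $A$ and $B$. After inserting their lower bounds it decreases in $\xi_1\in(0,\frac23)$, so we may replace $\xi_1$ by $\xi$. In all three cases $(1-\xi)(b-1/\xi)\ge\omega(w)$. Therefore $\Delta\ge\Xi(\xi)\Xi(w)$, which equals $\frac95$, $\frac{12}7e^{1/12}>1.86$ and $\frac{16}7$, respectively.
\end{proof}

We also need to estimate determinants along a segment of forms. For $r\ge2$ and $0\le u\le1$ let
\[
w_r(u):=\frac{(1-u)-(1-u)^r}{r-1}.
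\]
This function is concave and satisfies $0\le w_r(u)\le u$.

\begin{lemma}\label{lem}
If $\xi_1,\dots,\xi_r>0$ have arithmetic mean $A$ and product $K$, then
\[
\sum_{i=1}^r\log(1-u+u\xi_i)\ge(u-w_r(u))\log K+rw_r(u)\log A\ge u\log K.
\]
\end{lemma}

\begin{proof}
Let $E_j$ be the $j$-th elementary symmetric mean of the $\xi_i$, so that $\prod(1-u+u\xi_i)=\sum_j\binom rju^j(1-u)^{r-j}E_j$. Newton's inequalities give $(r-1)\log E_j\ge(r-j)\log A+(j-1)\log K$ for $j\ge1$. The first inequality now follows from the concavity of the logarithm, and the second one from $A^r\ge K$.
\end{proof}

\section{A sharp inequality for all eigenvalues of flat tori}

Define
\[
g_d(m):=\frac m{\sqrt{1-c_d/m^2}},\qquad m\in\N.
\]
The difference $g_d(m)-m$ is nonnegative and nonincreasing. Moreover, $g_d(1)\le2$, $g_d(2)<2.22$, $g_d(3)<3.14$, and $g_d$ is strictly increasing on $\N$. By \eqref{eq:dict}, Theorem~\ref{thm:intro} is therefore a consequence of the following result on lattices.

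\begin{theorem}\label{thm:main}
Let $1\le d\le8$, let $L\subset\R^d$ be a lattice and let $m=m(L)$. Then
\begin{equation}\label{eq:bound}
g_d(m)V(L)\ge\sqrt{\delta_{d-1}}.
\end{equation}
Moreover, the following assertions hold.
\begin{enumerate}
\item[(i)] Equality holds if and only if $L$ is isometric to $L_{d,m}$. For each $m\in\N$ one has $m(L_{d,m})=m$.
\item[(ii)] If the short vectors of $L$ are not collinear, then $mV(L)\ge\sqrt{\delta_{d-1}}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Van der Corput's convex body theorem \cite{C36} gives $mV(L)\ge2^{-d}\vol(B^d)$, where $B^d$ is the unit ball. The inequality \eqref{eq:bound} is its sharp form for ellipsoids in dimensions up to eight.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $d=1$ is obvious. Let $d\ge2$, $n=d-1$ and $c=c_d$. Steps 1--6 treat collinear short vectors, Steps 7--9 prove (ii), and Step 10 verifies the case of equality.

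In Steps 1--5 we fix $m\ge2$ and put $s=1/m^2$, so that $s=\frac14$ or $s\le\frac19$. We write points of $\Z^d$ as $(x,j)\in\Z^n\times\Z$ and put $v=(0,1)$. A positive definite form with $Q(v)=s$ can be written as
\[
Q=Q_0(x)+sy^2,\qquad y=j+\alpha(x),
\]
with a linear form $\alpha$. Adding an integral linear form to $\alpha$ amounts to a change of basis. If $\|\cdot\|$ denotes the distance to $\Z$, the condition $Q\ge1$ on $\Z^d\setminus\Z v$ reads
\begin{equation}\label{eq:constraint}
Q_0(x)+s\|\alpha(x)\|^2\ge1,\qquad x\in\Z^n\setminus\{0\}.
\end{equation}
We show that \eqref{eq:constraint} implies
\begin{equation}\label{eq:A}
\det Q_0\ge(1-cs)\delta_n,
\end{equation}
with equality only if $Q$ is a Gram form of $L_{d,m}$. This is clear for $n=1$, so let $n\ge2$. Since $Q_0/(1-s/4)$ is admissible, Mahler's compactness theorem shows that $\det Q_0$ attains its minimum under \eqref{eq:constraint}. Let $Q$ be any minimizer. We may assume that $\det Q_0\le(1-cs)\delta_n$.

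\medskip
{\bf Step 1:} $Q_0$ is close to a root form, and it suffices to determine $\alpha$. Let $\widetilde X$ be the set of points of $\Z^d\setminus\Z v$ where $Q=1$, and let $X$ be its projection to $\Z^n$. Then
\begin{equation}\label{eq:rigid}
\text{no nonzero quadratic form vanishes on }\widetilde X\cup\{v\}.
\end{equation}
Otherwise we could add small multiples of such a form to $Q$, with either sign, and lower the determinant by the strict concavity of $\log\det$. In particular, a form on $\R^n$ is determined by its values on $X$.

The admissible form $F=Q_0/(1-s/4)$ satisfies
\[
\frac{\det F}{\delta_n}\le\frac{1-cs}{(1-s/4)^n}\le\Big(1-\frac c4\Big)\Big(\frac{16}{15}\Big)^n,
\]
as the middle term increases in $s$. The last number is below $1.23$ for $n\le6$ and below $1.277$ for $n=7$. It is thus smaller than both $\Gamma_n$ and $\Xi(\frac8{15})>1.279$. Proposition~\ref{prop}(i) gives a root form $P$ with $Q_0>P/2$ on $\R^n\setminus\{0\}$. In particular, $X$ consists of roots of $P$.

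From now on, traces, eigenvalues and norms on $\R^n$ refer to $P$. Write $Q_0=P-sH$ and $p(\tau)=\det(P-\tau H)/\delta_n$. Then
\begin{gather}
H(x)\le\|\alpha(x)\|^2\quad\text{for all roots $x$, with equality on }X,\label{eq:H}\\
p(s)\le1-cs.\label{eq:ps}
\end{gather}
Call $\alpha$ {\em special} if, modulo integral forms, $\alpha=\ell/2$ for a linear form $\ell$ with values in $\{0,\pm1\}$ on the roots. In this case $H=\ell^2/4$ on $X$, hence everywhere, so that
\begin{equation}\label{eq:special}
Q=P(x)+sj(j+\ell(x)),\qquad p(s)=1-s|\ell|^2/4.
\end{equation}
A nonzero $\ell$ of this kind is a minuscule weight. For $n=2,\dots,7$ the largest value of $|\ell|^2$ is $\frac43,2,2,\frac52,\frac83,3$, which is $4c$, and the weights attaining it form one orbit under the automorphisms of $P$. So \eqref{eq:ps} forces equality in \eqref{eq:A}, and $Q$ is a Gram form of $L_{d,m}$. It remains to prove that $\alpha$ is special.

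\medskip
{\bf Step 2:} $\alpha$ is special if $n\le5$. For $n=2$, \eqref{eq:rigid} requires at least five pairs of points in $\widetilde X$ over the three pairs of roots. Hence $\|\alpha\|=\frac12$ on two independent roots, and $\alpha$ is special.

For $3\le n\le5$ the roots are $\pm\eps_i\pm\eps_j$, $i\ne j$, where the vectors $\sqrt2\eps_i$ form an orthonormal basis. Let $(H_{ij})$ be the matrix of $H$ in this basis. We may assume that $\alpha_i:=\alpha(\eps_i)\in[0,\frac12]$. Now \eqref{eq:H} reads
\begin{equation}\label{eq:Hij}
\pm H_{ij}\le\|\alpha_i\pm\alpha_j\|^2-\tfrac12(H_{ii}+H_{jj}),\qquad i\ne j.
\end{equation}
The form $B=y^2-H$ is nonnegative at the integer points over the roots and vanishes on $\widetilde X$. Put
\[
a_i=2B(\eps_i)=2\alpha_i^2-H_{ii},\qquad b_i=2B(\eps_i-\tfrac v2)=2(\tfrac12-\alpha_i)^2-H_{ii},
\]
and $\beta_i=a_i-b_i=2\alpha_i-\frac12\in[-\frac12,\frac12]$. Then
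\begin{align*}
B(\eps_i-\eps_j)+B(\eps_i+\eps_j)&=a_i+a_j,\\
B(\eps_i-\eps_j)+B(\eps_i+\eps_j-v)&=b_i+b_j,\\
B(\eps_i-\eps_j)-B(\eps_i-\eps_j-v)&=\beta_i-\beta_j-1,
\end{align*}
and up to sign each point of $\widetilde X$ occurs on the left. The numbers $a_i$, $b_i$ and the mixed coefficients $B(\eps_i,\eps_j)$ are affine coordinates on the forms with $B(v)=1$. Consider a variation of the $a_i,b_i$ that preserves those of the equations
\[
a_i+a_j=0,\qquad b_i+b_j=0,\qquad\beta_i+\beta_j=0,\qquad\beta_i-\beta_j=1\qquad(i\ne j)
\]
which hold. Adjusting the mixed coefficients, we can keep $B=0$ on $\widetilde X$. By \eqref{eq:rigid}, every such variation is trivial.

Let $a=\max\{0,-\min a_i\}$ and $b=\max\{0,-\min b_i\}$. Since $a_i+a_j\ge0$, we have $a_i\ge a$ for all $i$, except for one index $k$ with $a_k=-a$ if $a>0$. The same holds for the $b_i$, with an exceptional index $l$ if $b>0$. Each $i$ satisfies $|a_i|=a$ or $|b_i|=b$, for otherwise we could increase $a_i$ and $b_i$ by the same amount. If $a,b>0$, then $k\ne l$, for otherwise we could decrease $a_k,b_k$ and increase all other coordinates by the same amount. Hence $\beta_k\le-a-b$ and $\beta_l\ge a+b$ whenever these indices exist, and $a+b\le\frac12$.

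Now let $\chi(u)=\sin2\pi u$. Vary the coordinates by $\dot\beta_i=\chi(\beta_i)$ and $\dot a\pm\dot b=\chi(a\pm b)$, keeping all valid relations $a_i=\pm a$ and $b_i=\pm b$. Since $\chi$ is odd and $\chi(\frac12)=0$, this is consistent and preserves the above equations. So the variation is trivial, which means that $\alpha_i\in\{0,\frac14,\frac12\}$ and $a\pm b\in\{0,\pm\frac12\}$. Up to the symmetry $\alpha_i\mapsto\frac12-\alpha_i$, which exchanges $a$ and $b$, three cases remain. In each of them
\[
H_{ii}=\min\{2\alpha_i^2-a,\ 2(\tfrac12-\alpha_i)^2-b\},\qquad i\ne k,l.
\]
We use that a symmetric $r\times r$ matrix $M$ with $1-sM>0$, and with positive and negative parts $M_\pm$, satisfies
\begin{equation}\label{eq:det}
\det(1-sM)\ge(1-s\tr M_+)(1+s\tr M_-)\ge1-s\Big(\tr M+\frac r{16}\tr M^2\Big).
\end{equation}

{\em Case $(a,b)=(0,0)$.} Let $\mu$ be the number of indices with $\alpha_i=\frac14$. By \eqref{eq:Hij}, $H$ is the direct sum of the $\mu\times\mu$ matrix with all entries $\frac18$ and a matrix $M$. The entries of $M$ vanish unless $\{\alpha_i,\alpha_j\}=\{0,\frac12\}$, and they have modulus at most $\frac14$. So $\tr M=0$ and $\tr M^2\le\frac34$, and $M=0$ if $\mu=n-1$. For $\mu<n$, \eqref{eq:det} gives $p(s)>1-ns/8\ge1-cs$, contrary to \eqref{eq:ps}. Thus $\mu=n$, and $\alpha$ is special.

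{\em Case $(a,b)=(\frac12,0)$.} Here $\alpha_k=0$ and $H_{kk}=\frac12$. The other diagonal entries are $-\frac12,-\frac38,0$ for $\alpha_i=0,\frac14,\frac12$. Let $-\theta$ be their sum. By \eqref{eq:Hij}, $H=\frac12\oplus M$ and
\begin{equation}\label{eq:off}
H_{ij}^2\le\tfrac9{16}(|H_{ii}|+|H_{jj}|)
\end{equation}
for distinct $i,j\ne k$. As $M$ has size at most $4$, we get $\tr M^2\le(\frac12+\frac{27}8)\theta$. If $\theta>0$, then \eqref{eq:det} gives $p(s)>1-s/2\ge1-cs$. Thus $\alpha_i=\frac12$ for all $i\ne k$. Subtracting the integral form $\eps_i\mapsto\frac12$, we see that $\alpha$ is special.

{\em Case $(a,b)=(\frac14,\frac14)$.} Here $\alpha_k=0$, $\alpha_l=\frac12$ and $H_{kk}=H_{ll}=\frac14$. The other diagonal entries are $-\frac14,-\frac18,-\frac14$ for $\alpha_i=0,\frac14,\frac12$, with sum $-\theta\le-(n-2)/8$. By \eqref{eq:Hij}, $H_{kl}=0$, and for distinct $i,j\ne k,l$ we have $H_{ki}^2+H_{li}^2\le|H_{ii}|/4$ and \eqref{eq:off}. Hence $\tr H^2\le\frac18+3\theta$, and
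\[
\tr H+\frac n{16}\tr H^2\le\frac12+\frac{n-(16-3n)(n-2)}{128}<c.
\]
By \eqref{eq:det} and \eqref{eq:ps}, this case does not occur.

\medskip
In Steps 3--5 we let $n\in\{6,7\}$, assume that $\alpha$ is not special, and contradict \eqref{eq:ps}. Let $\tau_*\in[s,1]$ be the largest $\tau\le1$ such that $P-\tau H\ge1$ on all nonzero integer vectors other than the roots. By \eqref{eq:H}, the forms
\[
F_\tau=\frac{P-\tau H}{1-\tau/4}\quad\text{on }\R^n,\qquad G_\tau=P-\tau H+y^2\quad\text{on }\R^d
\]
are admissible for $0\le\tau\le\tau_*$.

\medskip
{\bf Step 3:} for $\frac37\le\tau\le\tau_*$ we have
\begin{equation}\label{eq:plarge}
p(\tau)>0.62\quad\text{if }n=6,\qquad p(\tau)>\tfrac12\quad\text{if }n=7.
\end{equation}
Note that $\det G_\tau/\delta_d=p(\tau)/(1-c)$, and that $G_\tau\le1+(1-\tau)/4\le\frac87$ on $\widetilde X\cup\{v\}$. If \eqref{eq:plarge} fails, then Proposition \ref{prop}(ii) gives a root form on $\R^d$ that equals $1$ on $\widetilde X\cup\{v\}$. By \eqref{eq:rigid} it coincides with $G_1$. Hence $p(1)=1-c$, and $2\alpha(x)=G_1(x,1)-G_1(x,0)-1$ is an integral form.

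Modulo integral forms and the Weyl group, we may assume that $\alpha\ge0$ on the simple roots and $\alpha\le1$ on the highest root. Let $\omega_i$ be the coordinates with respect to the simple roots, and let $m_i$ be their values on the highest root. Then $2\alpha=\sum k_i\omega_i$ with integers $k_i\ge0$ and $\sum k_im_i\le2$. If only indices with $m_i=1$ occur, then $\alpha$ is congruent to $0$, $\omega_i/2$ or $(\omega_i-\omega_j)/2$ and is special. So $\alpha=\omega_i/2$ with $m_i=2$.

Then $\alpha$ is integral on the highest root and on $n-1$ simple roots. These generate a root system of rank $n$, on which $H\le0$ by \eqref{eq:H}. Averaging over each of its irreducible components gives $\tr H\le0$. Lemma \ref{lem} for the eigenvalues of $P-H$ now yields
\[
\log p(s)\ge(s-w_n(s))\log(1-c).
\]
Since $w_n(s)/s$ decreases, the right-hand side is at least $-0.6s$ if $n=6$ or $s\le\frac19$. For $n=7$ and $s=\frac14$ we get $p(s)>0.815>\frac{13}{16}$. Both estimates contradict \eqref{eq:ps}.

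\medskip
{\bf Step 4:} $\alpha$ is special if $n=7$. If $\tau_*=1$, then Lemma \ref{lem} and \eqref{eq:plarge} give $p(s)>2^{-s}>1-\frac34s$. So let $\tau_*<1$. Then $(P-\tau_*H)(z)=1$ for an integer vector $z$ with $P(z)\ge2$, and $P-\tau_*H$ has an eigenvalue $\le\frac12$. Put $u=s/\tau_*$. The function $\xi\mapsto(1-u+u\xi)\xi^{-u}$ is at least $1$ and is nonincreasing on $(0,1]$. Therefore
\begin{equation}\label{eq:half}
p(s)\ge(1-u/2)(2p(\tau_*))^u.
\end{equation}
For $\tau_*\ge\frac23$, this and \eqref{eq:plarge} give $p(s)>1-u/2\ge1-\frac34s$.

For $\tau_*<\frac23$ we have $F_{\tau_*}\le\frac65$ on $X\cup\{z\}$. No root form equals $1$ on this set, because $X$ determines $P$. By Proposition \ref{prop}(ii), $p(\tau_*)\ge\frac95(1-\tau_*/4)^7$. Moreover, $(1-u/2)\,3.6^u$ increases on $[0,1]$, $u\ge\frac32s$, and $(1-\tau_*/4)^{1/\tau_*}\ge(5/6)^{3/2}$. Thus \eqref{eq:half} gives
\[
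p(s)\ge(1-\tfrac34s)\big(3.6\,(5/6)^7\big)^{3s/2}>1-\tfrac34s.
\]
In each case \eqref{eq:ps} is violated.

\medskip
{\bf Step 5:} $\alpha$ is special if $n=6$. Let $h$ be the largest eigenvalue of $H$, with unit eigenvector $e$. If $h\le\frac12$, then $\tau_*=1$ and $p(s)\ge0.62^s>1-\frac23s$. So let $h>\frac12$, and put $\tau=1/(2h)\in(s,\tau_*]$ and $u=s/\tau$.

The roots of $\mathsf E_6$ form a spherical $4$-design, see \cite[Chapter 16]{M03}. Averaging $\langle x,e\rangle^2H(x)\le\langle x,e\rangle^2/4$ over them gives $(\tr H+2h)/48\le1/24$. One eigenvalue of $P-\tau H$ is $\frac12$. The other five have product $K=2p(\tau)$ and mean $A=1-\tau(\tr H-h)/5\ge1.3-0.4\tau$. By Lemma \ref{lem},
\begin{equation}\label{eq:six}
\log p(s)\ge\log(1-u/2)+(u-w_5(u))\log K+5w_5(u)\log A.
\end{equation}

If $\tau\ge\frac12$, then $K\ge1.24$ by \eqref{eq:plarge}, and $p(s)\ge(1-u/2)\,1.24^u$. This concave function of $u$ exceeds $\frac56$ at $u=\frac12$. As $u\le2s\le\frac12$, we get $p(s)>1-u/3\ge1-\frac23s$.

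For $\tau<\frac12$ we show that
\begin{equation}\label{eq:goal}
\log p(s)>-0.18\quad\text{if }s=\tfrac14,\qquad\log p(s)>-s/2\quad\text{if }s\le\tfrac19.
\end{equation}
This also contradicts \eqref{eq:ps}, since $\log\frac56<-0.182$.

If $0.45\le\tau<\frac12$, then $K\ge1.24$ and $A\ge1.1$. So \eqref{eq:six} gives
\[
\log p(s)\ge\Phi_1(u):=\log(1-u/2)+0.215u+0.26w_5(u).
\]
The function $\Phi_1$ is concave, with $\Phi_1(0)=0$, $\Phi_1(\frac{20}{81})>-0.046$ and $\Phi_1(\frac59)>-0.179$. As $u\le\frac{20}9s$, \eqref{eq:goal} follows.

If $\tau<0.45$, we claim that $\det F_\tau\ge\Gamma_6\delta_6$. Otherwise let $P_1$ be the root form which Proposition \ref{prop} assigns to $F_\tau$. There is $z\ne0$ with $F_\tau(z)\le\frac{40}{71}P_1(z)$: take $z=e$ if $P_1=P$, and a point of $X$ that is not a root of $P_1$ otherwise. Proposition \ref{prop}(i) then gives $\det F_\tau/\delta_6>1.3>\Gamma_6$, which proves the claim. Hence
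\[
\log K\ge\log\tfrac{81}{32}+6\log(1-\tau/4)\ge0.928-1.6\tau.
\]
By concavity, $5\log(1.3-0.4\tau)-(0.928-1.6\tau)\ge0.35$ on $[0,0.45]$. So \eqref{eq:six} gives
\[
\log p(s)\ge\Phi_2(u)-1.6s,\qquad\Phi_2(u):=\log(1-u/2)+0.928u+0.35w_5(u).
\]
The function $\Phi_2$ is concave, with $\Phi_2(0)=0$, $\Phi_2(\frac{20}{81})>0.142$, $\Phi_2(\frac59)>0.227$ and $\Phi_2(1)>0.234$. As $\frac{20}9s\le u\le1$, \eqref{eq:goal} follows again. This completes the proof of \eqref{eq:A} and of its case of equality.

\medskip
{\bf Step 6:} if the short vectors of $L$ are collinear, then \eqref{eq:bound} holds, with equality only for $L_{d,m}$. For $m=1$ this is (a). Let $m\ge2$ and $s=1/m^2$, so that \eqref{eq:bound} reads $V(L)^2\ge s(1-cs)\delta_n$. Let $v$ be a shortest nonzero vector and $t=|v|$. Then $1/m\le t<1/(m-1)$. Write the Gram form of $L$ as $Q_0+t^2y^2$. The quotient $(1-sy^2)/(1-t^2y^2)$ is nondecreasing in $y^2\in[0,\frac14]$, so $\frac{4-s}{4-t^2}Q_0$ satisfies \eqref{eq:constraint}. Hence
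\[
V(L)^2=t^2\det Q_0\ge t^2\Big(\frac{4-t^2}{4-s}\Big)^n(1-cs)\delta_n.
\]
For $t^2=s$ the assertion follows from Steps 1--5. The function $x(4-x)^n$ is log-concave, increases on $[0,\frac12]$, and is larger at $\frac{13}{16}$ than at $\frac14$. This gives strict inequality for $s<t^2\le\frac{13}{16}$. If $t^2>\frac{13}{16}$, then $m=2$. Since $Q_0+y^2$ is admissible and $c\le\frac34$, we get $V(L)^2>\frac{13}{16}(1-c)\delta_n\ge\frac14(1-\frac c4)\delta_n$.

\medskip
We now prove (ii) by induction over $d$ and, for fixed $d$, over $m$. Note that (ii) implies strict inequality in \eqref{eq:bound}. In view of Step 6, we may thus use \eqref{eq:bound} in dimension $n$.

Let $v$ be a shortest nonzero vector of $L$, $t=|v|<1$ and $q=\lceil1/t\rceil$. Let $\bar L$ be the projection of $L$ to $v^\perp$ and $J=\sqrt{\delta_n}/V(\bar L)$. We have to show that
\begin{equation}\label{eq:B}
J\le tm.
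\end{equation}
For $x\in\bar L\setminus\{0\}$ let $\nu(x)$ be the number of short vectors over $x$. Put $j_*=\max\nu\ge1$, and let $N_j$ be the number of pairs $\pm x$ with $\nu(x)\ge j$. Then
\[
m=q+N_1+\dots+N_{j_*}.
\]
The points over $x$ have spacing $t$, so $(\nu(x)+1)t\ge2\sqrt{1-|x|^2}$ if $|x|\le1$. With $R(u)=\sqrt{1-u^2/4}$, this shows that $|x|<R(jt)$ implies $\nu(x)\ge j$. Applying \eqref{eq:bound} to $\bar L/R(jt)$, we obtain
\begin{equation}\label{eq:ind}
JR(jt)^n\le\sigma g_n(1+N_j)\quad\text{for }jt<2,\qquad\sigma:=\sqrt{1-c_n}.
\end{equation}
By (b) there are also independent $x_1,\dots,x_n\in\bar L$ such that, with $\nu_i=\nu(x_i)$,
\begin{equation}\label{eq:mink}
J\le\prod_{i=1}^n|x_i|^{-1},\qquad|x_i|\ge R((\nu_i+1)t),\qquad\sum_{i=1}^n\nu_i\le m-q.
\end{equation}
The middle inequality will only be used when $(\nu_i+1)t<2$.

\medskip
{\bf Step 7:} \eqref{eq:B} holds if $q\le3$ and $m\le2q$. First let $q=3$ and $j_*\le2$. On $[\frac13,\frac12]$ we have $tR(t)^7>0.302$, $R(t)/R(2t)<1.119$ and $R(t)/R(3t)<1.464$. For $m=4,5,6$, \eqref{eq:mink} therefore bounds $J/t$ by $3.71$, $4.85$ and $5.43$, respectively.

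Next let $q=2$ and $j_*=1$. If $\nu(x)=1$, then $|x|^2\ge\max\{t^2-\eta^2,1-(t-\eta)^2\}$, where $\eta\in[0,t/2]$ is the height of the short vector over $x$. So $|x|^2\ge\rho(t)$, where $\rho(t)=1-t^2$ for $t^2\le\frac12$ and $\rho(t)=1-1/(4t^2)$ for $t^2\ge\frac12$. As $\rho\le R^2\le1$ and $n\le7$, \eqref{eq:mink} gives
\[
tm/J\ge tm\,\rho(t)^{(m-2)/2}R(t)^{9-m},\qquad m=3,4.
\]
The right-hand side is log-concave on $[\frac12,2^{-1/2}]$ and on $[2^{-1/2},1]$, and it exceeds $1.004$ at the three endpoints.

Finally let $j_*=q$, so that $m=2q$ and $N_1=1$. For $n\ge2$ we have
\[
qtR(t)^n\ge\min\{(15/16)^{n/2},2(3/4)^{n/2}\}\ge\sigma g_n(2)/2,
\]
see the table in Step 9 for the right-hand side. So \eqref{eq:ind} with $j=1$ gives \eqref{eq:B}. For $n=1$, $\bar L$ is generated by a vector $x$ of length $1/J$, and we may assume $J>2$. Then $\nu(x)=q$ and $\nu(2x)=0$. Hence $(q+1)t\ge\sqrt3$ and $2/J\ge R(t)\ge\sqrt3/2$, which gives $J\le4/\sqrt3\le2qt$.

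\medskip
{\bf Step 8:} \eqref{eq:B} holds if $q\le3$ and $m>2q$. We average over sublattices, as in Rogers's proof of the Minkowski--Hlawka theorem \cite{R47}. Let $L'$ be the kernel of a uniformly random homomorphism $L\to\Z/q\Z$ that maps $v$ to $1$. No short multiple of $v$ lies in $L'$. Since $q$ is prime and $qL$ contains no short vector, each other short vector lies in $L'$ with probability at most $1/q$. So the mean of $m':=m(L')$ is at most $1+(m-q)/q=m/q$.

Take $L'$ with $m'\le m/q$. If its short vectors are not collinear, then the induction hypothesis gives $mV(L)\ge m'V(L')\ge\sqrt{\delta_n}$. If they are collinear, then $m'\le q$, and Step 6 gives $qg_d(m')V(L)\ge\sqrt{\delta_n}$. Here $qg_d(m')\le m$, unless $q=m'=3$ and $m=9$.

The argument can therefore fail only if $q=3$, $m=9$ and the short vectors of every $L'$ have the form $\pm w,\pm2w$. Then all the above probabilities equal $\frac13$, so each short vector outside $\Z v$ is shorter than $\frac12$ or lies in $2L$. Let $w$ be a longest vector of $L\setminus\Z v$ with $|w|<\frac12$, with its sign chosen so that $\langle w,v\rangle\ge0$. Then $w+v$ is short and longer than $w$, so it lies in $2L$. Hence $w-v\in2L$ as well, and $4t^2\le|w-v|^2<\frac14+t^2$. This contradicts $t\ge\frac13$.

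\medskip
{\bf Step 9:} \eqref{eq:B} holds if $q\ge4$, that is, if $t<\frac13$. Suppose first that $(j_*+1)t\le\frac43$. Put $z=t\max\{1,\sum\nu_i\}$. Then $t\le z\le7(\frac43-t)$ and $tm\ge1+z$. Since $f=-\log R$ is convex and increasing, \eqref{eq:mink} gives
\[
\log J\le7f(t)+\frac{f(4/3)-f(t)}{4/3-t}\,z.
\]
At $z=t$ the right-hand side is at most $0.6t<\log(1+t)$, because $7f(t)\le0.3t$ and $f(\frac43)<0.3$. At $z=7(\frac43-t)\ge7$ it equals $\frac72\log\frac95<\log8$. By concavity of the logarithm, $J\le1+z\le tm$.

Now let $(j_*+1)t>\frac43$. Since $Y:=qt\in[1,\frac43)$, we have $j_*\ge q$ and $m\ge2q$.

If $n=1$, we may thus assume that $h:=1/J<\frac12$. With $\psi(u)=2\sqrt{1-u^2}-\frac13$ we have $tm\ge1+\sum_{1\le i\le1/h}\max\{\psi(ih),0\}$. For $h\ge0.45$ this is at least $1+\psi(0.5)>2.39$. For $0.35\le h\le0.45$ it is at least $1+\psi(0.45)+\psi(0.9)>2.99$. For $h\le0.35$, comparison with $\int_h^1\psi$ bounds it below by $(\frac\pi2-\frac13)/h-\frac23$. In each case $tm\ge1/h$.

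Let $n\ge2$, $\varphi=R^n$ and $\epsilon=g_n(2)-2$. Summing \eqref{eq:ind} over $j=1,\dots,q$ gives
\begin{equation}\label{eq:sum}
J\sum_{j=1}^q\varphi(jt)\le\sigma\sum_{j=1}^q(1+N_j+\epsilon)\le\sigma\big(m-(j_*-q)+\epsilon q\big).
\end{equation}
The derivative $\varphi'$ starts at $0$, first decreases and then possibly increases, and is at least $-1$. So the negative part of $\varphi''$ has integral at most $1$, and the trapezoidal rule with step $t$ underestimates $\int_0^Y\varphi$ by at most $t^2/8$. As $t\le Y/4$, it follows that
\[
t\sum_{j=1}^q\varphi(jt)\ge S(Y):=\int_0^Y\varphi(u)\,du-\frac Y8(1-\varphi(Y))-\frac{Y^2}{128}.
\]
The function $S$ is concave on $[1,\frac43]$, since $8S'(Y)=\varphi(Y)\big(9-\frac{nY^2}{4-Y^2}\big)-1-\frac Y8$ decreases there. The integrals are elementary. In the following table the values of $S$ are rounded down and the others are rounded up.
\[
\begin{array}{c|cccccc}
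n&2&3&4&5&6&7\\ \hline
S(1)&0.877&0.828&0.783&0.742&0.705&0.671\\
S(16/15)&0.918&0.860&0.807&0.760&0.718&0.679\\
S(4/3)&1.047&0.946&0.861&0.790&0.730&0.678\\ \hline
\sigma&0.867&0.817&0.708&0.708&0.613&0.578\\
\sigma g_n(2)/2&0.895&0.853&0.756&0.756&0.667&0.633
\end{array}
\]
The right-hand side of \eqref{eq:sum} is at most $m\sigma g_n(2)/2$. By the table, this proves \eqref{eq:B} if $n\ge6$ or $Y\ge\frac{16}{15}$. Otherwise $\epsilon<\frac17$ and $j_*+1>\frac54q$, so $j_*-q\ge\lfloor q/4\rfloor\ge q/7$. Then the right-hand side of \eqref{eq:sum} is at most $m\sigma$, and \eqref{eq:B} follows from $S(Y)\ge\sigma$. This proves (ii), and with it \eqref{eq:bound}.

\medskip
{\bf Step 10:} $m(L_{d,m})=m$, and $L_{d,m}$ yields equality in \eqref{eq:bound}. Let $P'$ be the Gram form of the ordered simple roots of $\mathsf R_d$, let $P(x)=P'(x,0)$ and $s=1/m^2$. The Gram form of $L_{d,m}$ is
\[
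Q(x,j)=(1-s)P(x)+sP'(x,j).
\]
It is at least $1$ if $x\ne0$, and $Q(0,j)=j^2/m^2$. Hence $m(L_{d,m})=m$. Furthermore, $Q$ has the shape \eqref{eq:special}, so $\det Q=s(1-s|\ell|^2/4)\delta_n$. The case $s=1$ shows that $|\ell|^2=4c$. Thus $V(L_{d,m})^2=s(1-cs)\delta_n$, as required.
\end{proof}

\begin{remark}
Step 10 also gives the multiplicity of the maximal eigenvalue. For $m\ge2$ the unit vectors of $L_{d,m}$ are $(0,\pm m)$ and the points $(x,j)$ with $P(x)=1$ and $j\in\{0,-\ell(x)\}$. For $k\ge3$ and $d=2,\dots,8$ the multiplicity is therefore $6,12,22,38,62,106,182$, as observed numerically in \cite{KOT23}.
\end{remark}

\end{document}
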